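\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\half}{\frac12}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\P}{\mathsf P}
\renewcommand{\S}{\mathsf S}
\newcommand{\A}{\mathsf A}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\J}{\mathsf J}
\newcommand{\LL}{\mathsf L}
\newcommand{\M}{\mathsf M}
\newcommand{\UU}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
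\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\rank}{\mathsf{rank}\,}
\newcommand{\dimm}{\mathsf{dim}\,}

\title{Dimensions of irreducible modules for partition algebras\\
and tensor power multiplicities in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benkart, Halverson, and Harman used Stirling numbers to express the dimensions of those irreducible modules of the complex partition algebra $\P_k(n)$ that occur in tensor space. We extend their formula to every irreducible module of $\P_k(\xi)$ and $\P_{k+\half}(\xi)$, over every field and for every parameter $\xi$. The coefficients are ranks of explicit products of Jucys--Murphy elements of symmetric groups, and they do not depend on $k$. In characteristic $p$, we determine exactly which coefficients are nonzero, and we determine for every irreducible module the exact range of $k$ in which it has the generic dimension. For labels whose hook lengths are all less than $p$, we give a positive tableau formula that holds for all $k$. As applications, we obtain the multiplicities of the indecomposable summands in tensor powers of the permutation module for symmetric groups and, when $p$ is odd, for alternating groups.
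\end{abstract}

\section{Introduction}

The partition algebra $\P_k(\xi)$ arose in work of Martin \cite{M1} and Jones \cite{Jo} on the Potts model. It is defined over any field $\FF$ for any $\xi\in\FF$, and its diagram basis consists of the set partitions of a $2k$-element set. If $\M_n$ is the $n$-dimensional permutation module of $\S_n$, then $\P_k(n)$ maps onto $\Z_k(n):=\End_{\S_n}(\M_n^{\ot k})$. The diagrams of $\P_{k+1}(\xi)$ in which the last top and bottom vertices are joined span a subalgebra $\P_{k+\half}(\xi)$, and $\P_{k+\half}(n)$ maps onto $\Z_{k+\half}(n):=\End_{\S_{n-1}}(\M_n^{\ot k})$ (see \cite{HR,BDM}).

Over $\mathbb C$, the irreducible $\Z_k(n)$-modules are labeled by partitions $\lam$ of $n$. The main theorem of Benkart, Halverson, and Harman \cite[Thm.~5.5]{BHH} is the formula
\begin{equation}\label{eq:BHH}
\dimm \Z_{k,n}^\lam=\sum_{t=|\lam^\#|}^n\stir kt f^{\lam/[n-t]},
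\end{equation}
together with its half-integer analog. Here $\stir kt$ is a Stirling number of the second kind, $\lam^\#=[\lam_2,\lam_3,\dots]$, and $f^{\lam/[m]}$ counts standard tableaux of skew shape $\lam/[m]$. This formula can fail in positive characteristic. Even over $\mathbb C$, it omits the irreducible $\P_k(n)$-modules that do not occur in $\M_n^{\ot k}$.

We remove both restrictions. Writing $p\ge0$ for the characteristic of $\FF$, we
\begin{itemize}
\item express the dimension of every irreducible module for $\P_k(\xi)$ and $\P_{k+\half}(\xi)$ as a sum of Stirling numbers, with coefficients that are ranks of explicit operators on symmetric group modules (Theorem \ref{T:main}(a));
\item evaluate these coefficients by a positive rule for all $\xi$ when $p=0$ or $p>k$ (Theorem \ref{T:main}(c));
\item show that for $p>0$ and $\xi\in\FF_p$, \emph{every} irreducible module obeys a formula of the form \eqref{eq:BHH}, and find the asymptotics of its dimension (Theorem \ref{T:main}(d) and Corollary \ref{C:growth});
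\item prove by a bijection that the coefficients count standard tableaux with one extra condition whenever the label $\nu$ satisfies $\nu_1+\ell(\nu)\le p$, with no bound on $k$ (Theorem \ref{T:main}(e));
\item decide, for every label and every $p>0$, exactly when the generic dimension formula holds (Theorem \ref{T:generic});
\item deduce the multiplicities of the indecomposable summands of $\M_n^{\ot k}$ for $\S_n$ and, when $p$ is odd, for $\A_n$ (Theorems \ref{T:Sn} and \ref{T:An}).
\end{itemize}
For a general label in characteristic $p$, our coefficients remain ranks and are not given as tableau counts. The first nonzero coefficient is the dimension of an arbitrary irreducible modular representation of a symmetric group, so a counting rule for all labels would have to solve that classical problem.

In characteristic $0$, the decomposition numbers of $\P_k(\xi)$ are due to Martin \cite{M2} and Doran and Wales \cite{DW}, and Bowman, De Visscher, and Enyang \cite{BDE} constructed path bases for all the irreducible modules. In characteristic $p$, the blocks were found in \cite{BDK}. King \cite{Ki} and Shalile \cite{Sh} computed the decomposition numbers for $k<p$, and King also treated $k=p$, $\xi=p-1$. Parts (b) and (c) of Theorem \ref{T:main} thus give closed forms for numbers that are essentially determined by this literature. Our main contribution concerns $\xi\in\FF_p$ and unbounded $k$. Every label that occurs for $k<p$ satisfies the hypothesis of part (e), as do labels of size up to $\lfloor p^2/4\rfloor$.

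Donkin \cite{Do} studied $\Z_k(n)$ in arbitrary characteristic by Schur algebra methods. From that viewpoint, the coefficients for $\Z_k(n)$ are $p$-Kostka numbers of hook type $[n-t,1^t]$. Their periodicity in $\lam_1$ also follows from Steinberg's tensor product theorem, and the case $t=2$ is computed for odd $p$ in \cite{LW}. Part (e) evaluates a family of these numbers for all $t$.

Several of our tools come from earlier work. We use the decomposition of tensor space from \cite{BHH}, Deligne's interpolation of modules of injections \cite{De}, and a triangular basis like the one in \cite{BV}. Karimilla Bi and Parvathi \cite{KP1,KP2} block diagonalized scalar Gram matrices of partition algebras and found their eigenvalues, which corresponds to the case of one-row labels in Section \ref{sec:irr}. Reflecting a path after its last contact with a wall is a familiar device for diagram algebras (see \cite{GW,BDE}).

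\section{Injections and dimensions}

Let $I(r,t)$ be the set of injections $\{1,\dots,r\}\to\{1,\dots,t\}$. Put $(z)_j=z(z-1)\cdots(z-j+1)$. Let $\W_t=\W_t(n)$ be the permutation module of $\S_n$ with basis $I(t,n)$, over $\ZZ$ or over $\FF$.

The orbit of a pair $(g,f)\in I(t,n)\times I(s,n)$ is determined by the partial matching $\phi=\{(i,j)\mid g(i)=f(j)\}$. Let $x_\phi:\W_s\to\W_t$ send $f$ to the sum of all $g$ for which $(g,f)$ has matching $\phi$. These maps span the $\S_n$-homomorphisms, and they form a basis if $n\ge s+t$. The coefficient of $x_\chi$ in $x_\phi x_\psi$ counts the intermediate injections between a fixed pair with matching $\chi$. Either it is $0$ for all $n$, or it equals $(n-a)_b$. Here $a$ is the size of the union of the images of the fixed pair, and $b$ is the number of middle points unmatched in both $\phi$ and $\psi$.

Fix an integer $K\ge k$, which may be taken as large as needed. Replacing $n$ by $\xi$ in these structure constants, for $0\le s,t\le K$, gives a finite-dimensional $\FF$-algebra
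\[
\E=\E(\xi)=\bigoplus_{s,t=0}^K 1_t\E1_s,
\]
where $1_t$ corresponds to the identity of $\W_t$. An identity among the $x_\phi$ with coefficients in $\ZZ[n]$ holds in $\E(\xi)$ as soon as it holds over $\ZZ$ for all large $n$. In particular, $\E$ is associative. If $\xi=n$ in $\FF$, there is a surjective homomorphism
\begin{equation}\label{eq:surj}
\E(\xi)\longrightarrow\End_{\S_n}(\W_0\oplus\cdots\oplus\W_K).
\end{equation}

Write $|\pi|$ for the number of blocks of a set partition $\pi$.

\begin{prop}\label{P:reduce}
\begin{itemize}
\item[\rm(a)] Let $L$ run over the irreducible $\E(\xi)$-modules. The nonzero spaces $\bigoplus_\pi 1_{|\pi|}L$, summed over set partitions of $\{1,\dots,k\}$, are the irreducible $\P_k(\xi)$-modules, each occurring once.
\item[\rm(b)] The same holds for $\P_{k+\half}(\xi)$, with $L$ an irreducible $\E(\xi-1)$-module and $\bigoplus_\pi1_{|\pi|-1}L$ summed over set partitions of $\{1,\dots,k+1\}$.
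\end{itemize}
\end{prop}

\begin{proof}
Sorting basis tensors by the positions in which equal factors occur gives
\begin{equation}\label{eq:tensor}
\M_n^{\ot k}=\bigoplus_\pi\W_{|\pi|}.
\end{equation}
A diagram is the same as a triple $(\pi,\pi',\phi)$ consisting of its top and bottom set partitions and a partial matching of their blocks. It acts on \eqref{eq:tensor} as the sum, over all its coarsenings $(\pi,\pi',\phi)$, of $x_\phi$ placed in matrix position $(\pi,\pi')$. This rule is unitriangular and independent of $n$. Hence it defines a linear bijection from $\P_k(\xi)$ to the algebra of matrices with $(\pi,\pi')$-entry in $1_{|\pi|}\E1_{|\pi'|}$. The bijection is multiplicative for all large integers $n$, and so for all $\xi$. Thus $\P_k(\xi)\cong\End_\E(Q)^{\rm op}$ for the projective module $Q=\bigoplus_\pi\E1_{|\pi|}$. Part (a) is now the usual description of the irreducible modules of such an algebra (cf.\ \cite[Sec.~6.2]{Gr}).

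For (b), let $\P_{k+\half}(n)$ act on the tensors in $\M_n^{\ot(k+1)}$ whose last factor is the $n$th basis vector. They span $\bigoplus_\pi\W_{|\pi|-1}(n-1)$. A diagram is now a pair of set partitions with a partial matching of the blocks not containing $k+1$, and the same argument applies.
\end{proof}

For $\alpha\in I(r,t)$, let $d_\alpha\in1_r\E1_t$ be the basis element acting by $g\mapsto g\alpha$, and let $u_\alpha\in1_t\E1_r$ be its transpose. Then $u_\alpha u_\gamma=u_{\alpha\gamma}$ and $d_\gamma d_\alpha=d_{\alpha\gamma}$. For the matching $\phi=\{(\alpha(i),\beta(i))\mid 1\le i\le r\}$, put $y_\phi=u_\alpha d_\beta$. Then
\begin{equation}\label{eq:xy}
y_\phi=\sum_{\psi\supseteq\phi}x_\psi,\qquad
x_\phi=\sum_{\psi\supseteq\phi}(-1)^{|\psi|-|\phi|}y_\psi ,
\end{equation}
so the $y_\phi$ are a basis of $\E$.

Expanding the middle factor in $y_\phi y_\psi=u_\alpha(d_\beta u_\gamma)d_\delta$ shows that this product involves only elements $y_\chi$ with $|\chi|\le\min(|\phi|,|\psi|)$. Therefore the $y_\phi$ with $|\phi|<r$ span an ideal $\J_r$, which is generated by $1_0,\dots,1_{r-1}$. The space $1_t(\E/\J_r)1_r$ has basis $\{u_\alpha\mid\alpha\in I(r,t)\}$, and $1_r(\E/\J_r)1_r=\FF\S_r$.

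\section{Irreducible modules for symmetric groups and partition algebras}\label{sec:irr}

A partition $\nu$ is \emph{restricted} if $p=0$, or if $\nu_i-\nu_{i+1}<p$ for all $i$. Its number of parts is $\ell(\nu)$. The restricted partitions of $r$ label the irreducible $\FF\S_r$-modules $\D^\nu$. These are defined over the prime field and are absolutely irreducible, and $\D^\nu$ is the socle of the Specht module $\S^\nu$. If $p=0$ or $p>r$, then $\D^\nu=\S^\nu$ has dimension $f^\nu$.

The \emph{residue} of the box $b=(i,j)$ is $c(b)=j-i\in\FF$. Let $X_i=\sum_{j<i}(j\ i)$ be the Jucys--Murphy elements. The polynomial $\prod_{i=1}^r(z-X_i)$ has central coefficients in $\FF\S_r$, and it acts on $\S^\nu$ by $C_\nu(z)=\prod_{b\in\nu}(z-c(b))$ (see \cite{Ju}).

For a restricted partition $\nu\vdash r\le K$, set $\Delta^\nu=(\E/\J_r)1_r\ot_{\FF\S_r}\D^\nu$. For $t\ge r$,
\[
\UU_t^\nu:=1_t\Delta^\nu=\FF I(r,t)\ot_{\FF\S_r}\D^\nu\cong\Ind_{\S_r\times\S_{t-r}}^{\S_t}(\D^\nu\boxtimes\FF).
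\]
The space $1_r\Delta^\nu=\D^\nu$ is irreducible for $\S_r$ and generates $\Delta^\nu$. Hence $\Delta^\nu$ has the unique maximal submodule $R=\{v\mid1_r\E v=0\}$. Put $\E^\nu=\Delta^\nu/R$.

If $L$ is any irreducible $\E$-module and $r$ is least with $1_rL\neq0$, then $\J_rL=0$ and $1_rL\cong\D^\nu$ for a unique $\nu$. It follows that $L\cong\E^\nu$. For $|\nu|\le k$, we write $\P_{k,\xi}^\nu$ and $\P_{k+\half,\xi}^\nu$ for the modules that Proposition \ref{P:reduce} attaches to $\E^\nu$. It remains to compute $\dimm1_t\E^\nu$.

Let $\iota\in I(r,t)$ be the inclusion. Let $I^\circ(r,t)$ consist of those $\gamma\in I(r,t)$ such that, for each $i$, either $\gamma(i)=i$ or $\gamma(i)>r$. Let $q(\gamma)$ count the $i$ with $\gamma(i)>r$.

\begin{lemma}\label{L:JM}
For $t\ge r$,
\[
\prod_{i=r+1}^t(z-X_i)\,\iota=\sum_{\gamma\in I^\circ(r,t)}(-1)^{q(\gamma)}\,\big(z-q(\gamma)\big)_{t-r-q(\gamma)}\ \gamma .
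\]
\end{lemma}

\begin{proof}
We use induction on $j=t-r$, the case $j=0$ being clear. The $X_i$ commute, so we may apply $z-X_t$ last. For $\gamma\in I^\circ(r,t-1)$,
\[
(z-X_t)\gamma=(z-j+1)\gamma-\sum_{i=1}^r\gamma^{(i)},
\]
where $\gamma^{(i)}\in I^\circ(r,t)$ results from changing the value at $i$ to $t$.

Take $\delta\in I^\circ(r,t)$ with $q(\delta)=q$. If $t$ is not a value of $\delta$, its new coefficient is
\[
(-1)^q(z-j+1)(z-q)_{j-1-q}=(-1)^q(z-q)_{j-q}.
\]
If $\delta(i)=t$, then $\delta=\gamma^{(i)}$ for one $\gamma$ with $\gamma(i)=i$ and for $j-q$ choices of $\gamma$ with $\gamma(i)>r$. Its coefficient is therefore
\[
(-1)^q\big[(z-q+1)_{j-q}-(j-q)(z-q)_{j-q-1}\big]=(-1)^q(z-q)_{j-q},
\]
where the second term in brackets is absent if $q=j$.
\end{proof}

The sum in Lemma \ref{L:JM} is fixed by permutations of $\{r+1,\dots,t\}$ and by conjugation by $\S_r$. Thus there is a well-defined $\S_t$-endomorphism of $\UU_t^\nu$, polynomial in $z$, given by
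\begin{equation}\label{eq:Theta}
\Theta_t^\nu(z):\ w\iota\ot v\longmapsto w\prod_{i=r+1}^t(z-X_i)\,\iota\ot v\qquad(w\in\S_t,\ v\in\D^\nu).
\end{equation}
We define
\begin{equation}\label{eq:g}
g_t^\nu(\xi)=\rank\Theta_t^\nu(\xi-r)\quad(t\ge r),\qquad g_t^\nu(\xi)=0\quad(t<r).
\end{equation}

\begin{prop}\label{P:rank}
\begin{itemize}
\item[\rm(a)] $\dimm1_t\E^\nu=g_t^\nu(\xi)$.
\item[\rm(b)] The operator $\Theta_t^\nu(z)$ preserves every $\S_t$-submodule of $\UU_t^\nu$. On a composition factor $\D^\kappa$ it acts by $C_\kappa(z)/C_\nu(z)$, which is a polynomial.
\end{itemize}
\end{prop}

\begin{proof}
(a) Assume $t\ge r$. Let $\Omega=\sum_\beta u_\beta d_\beta$, with one $\beta\in I(r,t)$ for each possible image. This element does not depend on the choices, and it commutes with $\S_t$. Since $\UU_t^\nu=\bigoplus_\beta u_\beta\ot\D^\nu$, the kernel of $\Omega$ on $\UU_t^\nu$ is the common kernel of all the $d_\beta$. These span $1_r\E1_t$ modulo $\J_r$, so that kernel is $1_tR$. It suffices to show that $\Omega$ acts as $\Theta_t^\nu(\xi-r)$.

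Suppose $\beta$ has $q$ values greater than $r$. The map $d_\beta u_\iota$ sends $f\in I(r,n)$ to the sum of $g\beta$ over all extensions $g\in I(t,n)$ of $f$. Once $g\beta$ is prescribed, the remaining values of $g$ can be chosen in $(n-r-q)_{t-r-q}$ ways. Hence
\[
d_\beta u_\iota=(\xi-r-q)_{t-r-q}\,x_\phi,\qquad\phi=\{(i,\beta(i))\mid\beta(i)\le r\}.
\]
By \eqref{eq:xy}, $x_\phi\equiv(-1)^q\sum_\sigma u_\sigma$ modulo $\J_r$, where $\sigma$ runs over the permutations in $\S_r$ with $\sigma\beta(i)=i$ whenever $\beta(i)\le r$. The corresponding injections $\beta\sigma$ are exactly the elements of $I^\circ(r,t)$ with the same image as $\beta$. Summing over $\beta$ gives
\[
\Omega u_\iota\equiv\sum_{\gamma\in I^\circ(r,t)}(-1)^{q(\gamma)}\big(\xi-r-q(\gamma)\big)_{t-r-q(\gamma)}\,u_\gamma\pmod{\J_r}.
\]
Lemma \ref{L:JM} now proves (a).

(b) The central polynomial $\prod_{i=1}^t(z-X_i)$ acts on $\iota\ot\D^\nu$, and therefore on all of $\UU_t^\nu$, as $C_\nu(z)\Theta_t^\nu(z)$. Division by the monic polynomial $C_\nu(z)$ shows that each coefficient of $\Theta_t^\nu(z)$ is the action of a central element of $\FF\S_t$. Both assertions follow.
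\end{proof}

The ranks \eqref{eq:g} are unchanged by field extension, so from now on we assume that $\FF$ is algebraically closed. Let $\V$ have basis $v_0,\dots,v_n$. The irreducible modules of the Schur algebra $\End_{\S_n}(\V^{\ot n})$ are the irreducible $\mathsf{GL}(\V)$-modules $\LL(\lam)$ with highest weights $\lam\vdash n$. We use the following standard facts (see \cite{Gr,Ja1} and \cite[II.2.11, II.3.17, II.6.17]{Jan}).
\begin{itemize}
\item[(S1)] The indecomposable $\S_n$-summands of $\V^{\ot n}$ are the Young modules $\Y^\lam$. The multiplicity of $\Y^\lam$ in a weight space of $\V^{\ot n}$ is the dimension of the same weight space of $\LL(\lam)$.
\item[(S2)] The $(1^n)$-weight space of $\LL(\lam)$ is nonzero if and only if $\LL(\lam)$ embeds in $\V^{\ot n}$, if and only if $\lam$ is restricted. In that case it is $\D^\lam$, and $\Y^\lam$ is the projective cover of $\D^\lam$.
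\item[(S3)] The weights of $\LL(\lam)$ have first coordinate at most $\lam_1$. The weight spaces with first coordinate $\lam_1$ sum to $\LL(\lam^\#)$, as a module for the general linear group on $v_1,\dots,v_n$.
\item[(S4)] For $p>0$, the highest weights of the composition factors of an indecomposable module have the same $p$-core. If $\lam$ is a $p$-core, then $\LL(\lam)$ is a Weyl module. For any $\lam$, the $(m,1^{n-m})$-weight space of the Weyl module has dimension $f^{\lam/[m]}$.
\item[(S5)] For $p>0$ and $\rho$ restricted, $\LL(\rho+[p])$ is the tensor product of $\LL(\rho)$ with the Frobenius twist of $\V$.
\end{itemize}

\begin{prop}\label{P:Schur}
Suppose $\xi=n$ in $\FF$, $K\ge n$, and $\lam\vdash n$. Then $\bigoplus_{t=0}^n\LL(\lam)_{(n-t,1^t)}$ is either zero or an irreducible $\E$-module that factors through \eqref{eq:surj}. The nonzero modules obtained in this way are pairwise nonisomorphic. If $\lam^\#$ is restricted, the module is $\E^{\lam^\#}$.
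\end{prop}

\begin{proof}
Identify $f\in I(t,n)$ with the tensor having $v_i$ in position $f(i)$ for $1\le i\le t$ and $v_0$ elsewhere. Then $\W_t$ is the $(n-t,1^t)$-weight space of $\V^{\ot n}$, and $u_\sigma$ for $\sigma\in\S_t$ acts as the corresponding permutation matrix. The target of \eqref{eq:surj} is thus the truncation of the Schur algebra by a sum of weight idempotents. This gives the first two assertions. If $\lam^\#\vdash r$ is restricted, then (S2) and (S3) show that the summands with $t<r$ vanish and that the summand with $t=r$ is $\D^{\lam^\#}$. These properties characterize $\E^{\lam^\#}$.
\end{proof}

\section{Dimension formulas for partition algebras}

\subsection{Modular skew dimensions and admissible tableaux}

Assume in this subsection that $p>0$. For a restricted partition $\nu$ and $\xi\in\FF_p$, there is a unique integer $h$ with $\nu_1\le h<\nu_1+p$ and $h+|\nu|=\xi$ in $\FF$. We call the restricted partition
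\[
\widehat\nu=[h,\nu_1,\nu_2,\dots]
\]
the \emph{$\xi$-completion} of $\nu$. For a restricted partition $\lam$ and $0\le m\le|\lam|$, let
\[
f_p^{\lam/[m]}=\text{the rank of }\sum_{\sigma\in\S_m}\sigma\ \text{ on }\D^\lam .
\]
In characteristic $0$, the corresponding rank is $f^{\lam/[m]}$.

For a partition $\kappa$, put $\beta_i(\kappa)=\kappa_i-i$ for all $i\ge1$. Call $\kappa$ \emph{$i$-critical} if $\beta_1(\kappa)-\beta_i(\kappa)=p$, and \emph{critical} if this holds for some $i$. Regard a standard tableau of shape $\lam/[m]$ as a chain of partitions from $[m]$ to $\lam$, with both ends included. The tableau has \emph{type} $i$ if the last critical partition in the chain is $i$-critical, and it has type $1$ if there is no critical partition. It is \emph{admissible} if its type equals
\[
s(\lam)=\max\{i\mid\beta_1(\lam)-\beta_i(\lam)\le p\}.
\]

\subsection{Main result for partition algebras}

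\begin{thm}\label{T:main}
Let $\FF$ be any field, of characteristic $p\ge0$, and let $\xi\in\FF$. Let $\nu$ be a restricted partition of $r\le k$, and let $g_t^\nu$ be as in \eqref{eq:g}.
\begin{itemize}
\item[\rm(a)] We have
\[
\dimm\P_{k,\xi}^\nu=\sum_{t=r}^k\stir kt\,g_t^\nu(\xi),\qquad
\dimm\P_{k+\half,\xi}^\nu=\sum_{t=r}^k\stir{k+1}{t+1}\,g_t^\nu(\xi-1).
\]
As $\nu$ varies, these are all the irreducible modules, each occurring once, except that $\P_{k,0}^\emptyset=0$ for $k\ge1$.
\item[\rm(b)] If $\xi$ is not the image of an integer, then $g_t^\nu(\xi)=\binom tr\dimm\D^\nu$.
\item[\rm(c)] If $p=0$ or $p>t$, then $g_t^\nu(\xi)=\sum_\kappa f^\kappa$. The sum is over all $\kappa\vdash t$ such that $\kappa/\nu$ is a horizontal strip with no box of residue $\xi-r$.
\item[\rm(d)] Suppose $p>0$ and $\xi\in\FF_p$. Let $\widehat\nu$ be the $\xi$-completion of $\nu$, and put $N=|\widehat\nu|$. Then $g_t^\nu(\xi)=f_p^{\widehat\nu/[N-t]}>0$ for $r\le t\le N$, and $g_t^\nu(\xi)=0$ for $t>N$. Thus
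\[
\dimm\P_{k,\xi}^\nu=\sum_{t=r}^N\stir kt\,f_p^{\widehat\nu/[N-t]} .
\]
\item[\rm(e)] If in addition $\nu_1+\ell(\nu)\le p$, then $f_p^{\widehat\nu/[N-t]}$ is the number of admissible standard tableaux of shape $\widehat\nu/[N-t]$.
\end{itemize}
\end{thm}

\begin{remark}
Theorem \ref{T:main} contains \eqref{eq:BHH}. Take $p=0$, $\xi=n$, and $\nu=\lam^\#$, so that $\xi-r=\lam_1$. The conditions in (c) then read $\lam_1\ge\kappa_1\ge\lam_2\ge\kappa_2\ge\cdots$. By Pieri's rule, the sum in (c) is $f^{\lam/[n-t]}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}(a)--(d)]
Part (a) follows from Propositions \ref{P:reduce} and \ref{P:rank}(a). Since $g_r^\nu=\dimm\D^\nu>0$, the only module that can vanish is $\P_{k,\xi}^\emptyset$ with $k\ge1$. As $\Theta_t^\emptyset(\xi)=(\xi)_t$, this happens exactly when $\xi=0$.

The polynomials in Proposition \ref{P:rank}(b) have all their roots in the image of $\ZZ$. So $\Theta_t^\nu(\xi-r)$ is invertible in case (b).

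In case (c), Pieri's rule gives $\UU_t^\nu=\bigoplus_\kappa\S^\kappa$, summed over the horizontal strips $\kappa/\nu$. On $\S^\kappa$, the operator $\Theta_t^\nu(\xi-r)$ is the scalar $\prod_{b\in\kappa/\nu}(\xi-r-c(b))$. This proves (c).

For (d), apply Proposition \ref{P:Schur} with $n=N$ and $\lam=\widehat\nu$. The module $L=\E^\nu$ factors through \eqref{eq:surj} for $n=N$. Hence $1_tL=0$ for $t>N$, and $1_NL=\D^{\widehat\nu}\ne0$ by (S2).

Fix $r\le t\le N$, and let $u,d$ be the maps attached to the inclusion in $I(t,N)$. Elements of $I(N,N)$ are bijections. In the target of \eqref{eq:surj}, the homomorphisms $\W_N\to\W_t$ therefore form the space $d\,\FF\S_N$, and the homomorphisms $\W_t\to\W_N$ form the space $\FF\S_N\,u$. Since $1_NL$ generates $L$, the map $d:1_NL\to1_tL$ is onto. If $v\in1_tL$ and $uv=0$, then $1_N\E v=0$, which forces $v=0$. Thus $\dimm1_tL$ is the rank of $ud$ on $\D^{\widehat\nu}$. Now $ud$ is the sum of the permutations that fix $1,\dots,t$, so this rank is $f_p^{\widehat\nu/[N-t]}$. (Compare the count of projective summands of induced modules in \cite{Ro}.)

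Finally, the nonzero space $1_NL$ is spanned by the spaces $u_\alpha1_rL$ with $\alpha\in I(r,N)$. Each such $\alpha$ factors through $\{1,\dots,t\}$, so $1_tL\neq0$.
\end{proof}

For fixed $t\ge1$ we have $\stir kt=t^k/t!+O((t-1)^k)$, and part (d) gives the following.

\begin{cor}\label{C:growth}
Let $p>0$ and $\xi\in\FF_p$, and fix a restricted partition $\nu$ with $N=|\widehat\nu|\ge1$. As $k\to\infty$,
\[
\dimm\P_{k,\xi}^\nu=\frac{\dimm\D^{\widehat\nu}}{N!}\,N^k+O\big((N-1)^k\big).
\]
\end{cor}

\subsection{Bijective proof of Theorem \ref{T:main}(e)}

Put $\lam=\widehat\nu$, $m=N-t$, and $s=s(\lam)$. By Proposition \ref{P:Schur}, we must show that $\dimm\LL(\lam)_{(m,1^t)}$ counts the admissible tableaux of shape $\lam/[m]$.

The hook lengths of $\lam$ below the first row are less than $p$. Those in the first row are at most $\lam_1+\ell(\nu)\le2p-1$. So the only possible hook of length divisible by $p$ is a single $p$-hook in the first row, and it exists exactly when $\lam$ is not critical. If $\lam$ is critical, then it is a $p$-core and every tableau is admissible. In that case (S4) gives the result.

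Assume that $\lam$ is not critical. Arrange $\beta_1(\lam)-p,\beta_2(\lam),\beta_3(\lam),\dots$ in decreasing order as $b_1>b_2>\cdots$. Then $b_i=\beta_i(\rho)$, where $\rho\vdash N-p$ is the $p$-core of $\lam$, and $b_s=\beta_1(\lam)-p$. Since $\lam$ is restricted, $s\ge2$. The $p$-hook occupies rows $1,\dots,s$, so $s\le\ell(\nu)+1$. Consequently,
\begin{equation}\label{eq:room}
p-s\ \ge\ \nu_1-1\ >\ \nu_1-2=b_1 .
\end{equation}
For $1\le i\le s$, define $\lam^{(i)}$ by the $\beta$-numbers
\[
b_i+p>b_1>\cdots>b_{i-1}>b_{i+1}>\cdots .
\]
This is $\rho$ with a rim $p$-hook of $i$ rows added. In particular, $\lam^{(1)}=\rho+[p]$ and $\lam^{(s)}=\lam$.

Let $w_i=\dimm\LL(\lam^{(i)})_{(m,1^t)}$. The decomposition matrix of a Schur algebra block of weight one is known \cite{Ja2}: for $i<s$, the Weyl module of highest weight $\lam^{(i)}$ has exactly two composition factors, $\LL(\lam^{(i)})$ and $\LL(\lam^{(i+1)})$. With (S4) and (S5), this gives
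\begin{equation}\label{eq:rec}
w_1=f^{\rho/[m-p]},\qquad w_i+w_{i+1}=f^{\lam^{(i)}/[m]}\quad(1\le i<s),
\end{equation}
where $w_1=0$ if $m<p$. Let $a_i$ be the number of tableaux of shape $\lam^{(i)}/[m]$ and type $i$. We show that the $a_i$ also satisfy \eqref{eq:rec}.

Encode a tableau by walkers at the positions $\beta_1-p,\beta_2,\beta_3,\dots$ along its chain. They start at $m-1-p,-2,-3,\dots$, and at each step exactly one of them advances by $1$. A shape is $j$-critical when the first walker meets the $j$th. For the shape $\lam^{(i)}$, the first walker ends strictly above walker $i+1$ and, if $i\ge2$, strictly below walker $i$. Walkers cannot pass without meeting, so the last meeting is with one of these two.

If there is no meeting at all, then $m\ge p$ and the first walker always leads, which forces $i=1$. Such walks are exactly the standard tableaux of shape $\rho/[m-p]$. Hence $a_1=w_1$, and every tableau of shape $\lam^{(i)}/[m]$ has type $i$ or $i+1$.

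Now let $1\le i<s$. Take a tableau of type $i+1$ and shape $\lam^{(i)}/[m]$ or $\lam^{(i+1)}/[m]$. Exchange the trajectories of walkers $1$ and $i+1$ after their last meeting. During that time, both stay strictly above walker $i+2$ and, if $i\ge2$, strictly below walker $i$. So the inequalities $\beta_2>\beta_3>\cdots$ survive, and the last meeting does not change. Both walkers are at positions at least $-(i+1)\ge-s$, and no walker ever exceeds $b_1$. By \eqref{eq:room}, the new chain satisfies $\beta_1\ge p-s>b_1\ge\beta_2$ during that time. It is therefore a standard tableau, again of type $i+1$.

This operation is an involution, and it exchanges the final shapes $\lam^{(i)}$ and $\lam^{(i+1)}$. Thus $f^{\lam^{(i)}/[m]}=a_i+a_{i+1}$. By induction $a_s=w_s$, which proves (e). \qed

\subsection{The range of the generic formula}

Theorem \ref{T:main}(a) implies that
\begin{equation}\label{eq:generic}
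\dimm\P_{k,\xi}^\nu\ \le\ \dimm\D^\nu\sum_{t=r}^k\binom tr\stir kt .
\end{equation}
For $p=0$, the right side is the generic dimension of \cite[Cor.~5.14]{BHH}. Equality holds if $k=r$, and parts (b) and (c) settle when it holds unless $p>0$ and $\xi\in\FF_p$. We now settle the remaining case for every label.

We recall some facts from \cite[Chs.~9 and 11]{Kl}. For $i\in\FF_p$, the exact functors $e_i$ and $f_i$ of $i$-restriction and $i$-induction act on the classes of Specht modules by removing and adding a box of residue $i$. They act as Chevalley generators of $\widehat{\mathfrak{sl}}_p$ on the sum $G$ of the complexified Grothendieck groups of all the $\FF\S_t$. For irreducible $D$, either $f_iD=0$ or its socle $\tilde f_iD$ is irreducible. In the second case, $D$ is a composition factor of $e_i\tilde f_iD$. In the first case we set $\tilde f_iD=0$. The operators $\tilde f_i$ are computed on partitions by Kleshchev's good node rule, so the following criterion is combinatorial.

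\begin{thm}\label{T:generic}
Let $p>0$ and $\xi\in\FF_p$, and let $\nu\vdash r<k$ be restricted. Put $j=k-r$ and $a=\xi-r$.
\begin{itemize}
\item[\rm(a)] If $j\ge p$, then \eqref{eq:generic} is strict.
\item[\rm(b)] If $j<p$, let $H=\{a-1,\dots,a-j+1\}$. Starting from $\D^\nu$, apply operators $\tilde f_i$ with $i\in H$ that give nonzero results, in any order, until none remains. Call the resulting module $D$. Then equality holds in \eqref{eq:generic} if and only if $\tilde f_aD=0$.
\end{itemize}
\end{thm}

\begin{proof}
Equality holds exactly when $\Theta_t^\nu(a)$ is invertible for all $r<t\le k$.

(a) Take $t=r+p$ and $\dimm\V=t+1$. Let $\Gamma\subseteq\V^{\ot p}$ be the space of symmetric tensors. By (S2), $\LL(\nu)\ot\Gamma$ embeds in $\V^{\ot t}$, and its $(1^t)$-weight space is $\UU_t^\nu$. Choose an irreducible submodule $\LL(\kappa)$ of an indecomposable summand containing the highest weight $\nu+[p]$. By (S2), $\kappa$ is restricted, so $\D^\kappa$ is a composition factor of $\UU_t^\nu$. By (S4), $\kappa$ has the same multiset of residues as $\nu+[p]$. Thus $C_\kappa(z)/C_\nu(z)=z^p-z$, and $\Theta_t^\nu(a)$ is singular by Proposition \ref{P:rank}(b).

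(b) The process stops, because only finitely many partitions can be reached from $\nu$ without adding a box of residue $a$.

Let $\mathbf m=(m_i)_{i\in\FF_p}$ be a family of nonnegative integers with sum $|\mathbf m|<p$. Choose $b$ with $m_b=0$, and set
\[
F_{\mathbf m}=f_{b+p-1}^{(m_{b+p-1})}\cdots f_{b+2}^{(m_{b+2})}f_{b+1}^{(m_{b+1})},\qquad f_i^{(m)}=f_i^m/m!\,.
\]
A skew shape with no box of residue $b$ can be built by adding residues in the order $b+1,b+2,\dots$ exactly when it is a horizontal strip. So $F_{\mathbf m}$ acts on Specht classes by adding all horizontal strips with residue multiplicities $\mathbf m$, whichever $b$ is chosen. By Pieri's rule and linearity, $F_{\mathbf m}[\D^\nu]$ is the class of the block component of $\UU_{r+|\mathbf m|}^\nu$ on whose composition factors $C_\kappa/C_\nu=\prod_i(z-i)^{m_i}$. Equality in \eqref{eq:generic} is therefore equivalent to
\begin{equation}\label{eq:vanish}
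F_{\mathbf m}[\D^\nu]=0\quad\text{whenever }|\mathbf m|\le j\text{ and }m_a>0 .
\end{equation}

The generators indexed by $H\cup\{a\}$ give an action of $\mathfrak{sl}_{j+1}$. Put $R_1=f_a$ and $R_{h+1}=[R_h,f_{a-h}]$ for $h<j$. Let $G'\subseteq G$ be the common kernel of $R_1,\dots,R_j$. These elements span the negative root spaces whose roots involve the simple root $a$. Their span is normalized by $e_i$ and $f_i$ for $i\in H$, so $G'$ is stable under these operators. It follows that $v\in G'$ if and only if $f_awv=0$ for every word $w$ in the $f_i$, $i\in H$. By exactness, if the class of a module lies in $G'$, then so do the classes of its composition factors.

We claim that \eqref{eq:vanish} is equivalent to $[\D^\nu]\in G'$. Suppose first that $[\D^\nu]\in G'$, and let $\mathbf m$ be as in \eqref{eq:vanish}. Take $b$ to be the first of $a-1,a-2,\dots$ with $m_b=0$. The factors of $F_{\mathbf m}$ that act before $f_a$ then have indices in $H$, so $F_{\mathbf m}[\D^\nu]=0$. Conversely, \eqref{eq:vanish} implies that $M_h=f_af_{a-1}\cdots f_{a-h+1}$ kills $[\D^\nu]$ for $1\le h\le j$. For $h<j$, we have $M_hf_{a-h}=M_{h+1}$, and $f_{a-h}$ commutes with $M_1,\dots,M_{h-1}$. By induction, $R_h$ lies in the left ideal generated by $M_1,\dots,M_h$. This proves the claim.

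Let $D_1$ be irreducible, with $\tilde f_iD_1\ne0$ for some $i\in H$. The stability properties of $G'$ show that $[D_1]\in G'$ if and only if $[\tilde f_iD_1]\in G'$. Hence $[\D^\nu]\in G'$ if and only if $[D]\in G'$. Since $f_iD=0$ for all $i\in H$, this last condition says that $f_aD=0$.
\end{proof}

\subsection{Dimension examples}

\begin{example}
Let $\nu=[3]$ and $\xi=3$. In characteristic $0$, the module $\P_{k,3}^{[3]}$ does not occur in $\M_3^{\ot k}$. For $t\ge4$, part (c) allows only $\kappa=[t]$ and $\kappa=[t-1,1]$, so
\[
\dimm\P_{k,3}^{[3]}=\stir k3+\sum_{t=4}^kt\stir kt .
\]
For $p=5$, the completion is $[5,3]$. A tableau is admissible exactly when its chain contains $[4]$ or $[5,1]$. Part (e) gives, for every $k\ge3$,
\[
\dimm\P_{k,3}^{[3]}=\stir k3+4\stir k4+5\stir k5+6\stir k6+7\stir k7+7\stir k8 .
\]
By comparison, the coefficients in \eqref{eq:BHH} for $\lam=[5,3]$ are $1,4,10,19,28,28$.
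\end{example}

\begin{example}
For $\nu=[1]$ and $t\ge2$, Lemma \ref{L:JM} gives $\Theta_t^\nu(\xi-1)=(\xi-2)_{t-2}\,(\xi\,\mathrm{Id}-\mathbf J)$, where $\mathbf J$ is the $t\times t$ matrix of ones. For $\xi=0$ and $p>0$, its rank is $1$ if $t\le p$ and $0$ otherwise. Hence $\dimm\P_{k,0}^{[1]}=\sum_{t=1}^p\stir kt$. This agrees with part (e): the completion is $[p-1,1]$, and the only admissible tableau is the one that fills the second row last.
\end{example}

\section{Dimension formulas for symmetric and alternating group centralizer algebras}

Assume $p>0$. The irreducible modules of an endomorphism algebra $\End(X)$ correspond to the indecomposable summands of $X$, and their dimensions are the multiplicities of those summands. Let $\Z_{k,n}^\lam$ be the irreducible $\Z_k(n)$-module attached to $\Y^\lam$, taken to be zero if $\Y^\lam$ is not a summand of $\M_n^{\ot k}$. Define $\Z_{k+\half,n}^\mu$ for $\mu\vdash n-1$ in the same way.

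\begin{thm}\label{T:Sn}
Let $n\ge1$ and $k\ge0$.
\begin{itemize}
\item[\rm(a)] Let $\lam\vdash n$ and $\nu=\lam^\#$. If $\nu$ is not restricted, then $\Z_{k,n}^\lam=0$. Otherwise let $\widehat\nu\vdash N$ be the $n$-completion of $\nu$, obtained by removing from $\lam_1$ the largest multiple of $p$ that leaves a partition. Then the multiplicity of $\Y^\lam$ in $\M_n^{\ot k}$ is
\[
\dimm\Z_{k,n}^\lam=\sum_{t=|\nu|}^N\stir kt\,f_p^{\widehat\nu/[N-t]} .
\]
If $\nu_1+\ell(\nu)\le p$, the coefficients count admissible tableaux.
\item[\rm(b)] The same statements hold for $\Z_{k+\half,n}^\mu$, with $\lam$, $n$, and $\stir kt$ replaced by $\mu$, $n-1$, and $\stir{k+1}{t+1}$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:tensor} and (S1), the multiplicity is $\sum_{t=0}^n\stir kt\dimm\LL(\lam)_{(n-t,1^t)}$. For restricted $\nu$, apply Proposition \ref{P:Schur} and Theorem \ref{T:main}(d).

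In general, suppose one of these weight spaces is nonzero, and take $K>n$. Their sum is $\E^\eta$ for some restricted $\eta$ with $|\eta|\le n$ and $1_{n+1}\E^\eta=0$. Theorem \ref{T:main}(d) gives $|\widehat\eta|\le n$, so $[n-|\eta|,\eta]$ is a partition. By Proposition \ref{P:Schur}, it yields the same module as $\lam$ and therefore equals $\lam$. Thus $\nu=\eta$ is restricted.

For (b), use the $\S_{n-1}$-decomposition $\M_n^{\ot k}\cong\bigoplus_t\stir{k+1}{t+1}\W_t(n-1)$.
\end{proof}

For restricted $\lam$, define $\lam^*$ by $\D^{\lam^*}\cong\D^\lam\ot\sgn$. This is the Mullineux involution.

\begin{thm}\label{T:An}
Let $\FF$ be algebraically closed of odd characteristic, and let $n\ge2$. The dimensions of the irreducible modules for $\End_{\A_n}(\M_n^{\ot k})$ are the nonzero numbers in the following list:
\begin{itemize}
\item[\rm(a)] $\dimm\Z_{k,n}^\lam$, once for each $\lam\vdash n$ that is not restricted;
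\item[\rm(b)] $\dimm\Z_{k,n}^\lam+\dimm\Z_{k,n}^{\lam^*}$, once for each pair $\{\lam,\lam^*\}$ of distinct restricted partitions of $n$;
\item[\rm(c)] $\dimm\Z_{k,n}^\lam$, twice for each restricted $\lam\vdash n$ with $\lam=\lam^*$.
\end{itemize}
For $n\ge3$, the same holds for $\End_{\A_{n-1}}(\M_n^{\ot k})$, using the modules $\Z_{k+\half,n}^\mu$.
\end{thm}

\begin{proof}
The index of $\A_n$ is $2\ne p$, so Clifford theory applies to an indecomposable $\S_n$-module $Y$. If $Y\not\cong Y\ot\sgn$, its restriction is indecomposable. Otherwise the restriction is the sum of two nonisomorphic indecomposable modules. The restrictions of $Y$ and $Y'$ share a summand exactly when $Y'\cong Y$ or $Y'\cong Y\ot\sgn$.

By (S2), the projective Young modules are those with restricted labels, and for these $\Y^\lam\ot\sgn\cong\Y^{\lam^*}$. It remains to show that a common summand $Y$ of $\W_s$ and $\W_t\ot\sgn$ must be projective. The stabilizer of a pair of injections is a symmetric group, so it is trivial or contains a transposition. The matrix of any homomorphism $\W_s\to\W_t\ot\sgn$ is therefore supported on free orbits, and the homomorphism is a relative trace from the trivial subgroup. The identity of $Y$ factors through such a homomorphism. Hence $Y$ is projective by Higman's criterion. The argument for $\A_{n-1}$ is identical.
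\end{proof}

\begin{remark}
If $p\nmid n$, then $\M_n$ is the direct sum of the trivial module and the reflection module $\mathsf R_n$. The binomial inversion used in \cite[Sec.~7]{BHH} then applies to multiplicities of summands. It shows that $\Y^\lam$ occurs in $\mathsf R_n^{\ot k}$ with multiplicity $\sum_{\ell=0}^k(-1)^{k-\ell}\binom k\ell\dimm\Z_{\ell,n}^\lam$.
\end{remark}

\end{document}
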